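\documentclass[pre,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Pb}{\mathsf{P}}
\newcommand{\vep}{\varepsilon}

\begin{document}

\title{Exact propagation law of reaction-subdiffusion fronts with general autocatalytic kinetics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The position of an autocatalytic front under subdiffusion with exponent $\alpha$ is obtained, prefactor included, for a general conversion rate $r(A)$ in any dimension. The problem is reduced rigorously to the ignition time of one ordinary differential equation. Propagation fails, in the sense of zero asymptotic velocity, if and only if $r'(0)=0$. For $mA+B\to(m+1)A$ with $m>1$ the front advances as $t^{\gamma}$, where $\gamma=(2+\alpha\mu)/(2+2\mu)$ and $\mu=(m-1)(1-\alpha)$. The velocity law $t^{(\alpha-1)/2}$, previously attributed to $A+B\to2A$, holds exactly for $m=2$.
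\end{abstract}

\maketitle

\textit{Introduction}.- Under normal diffusion, an autocatalytic reaction of any order sustains a front of constant velocity \cite{AW}. Under subdiffusion the outcome depends on how the reaction is coupled to the waiting times of the continuous-time random walk \cite{VR,YH,CM,Fedotov,Nec}. When a particle keeps its waiting-time clock on conversion, the mobility of the whole system ages. For this model Iomin and Sokolov \cite{IS} applied hyperbolic scaling to $A+B\to2A$ and found zero asymptotic velocity, in agreement with Ref.~\cite{F08}.

In this paper we solve the initial value problem to leading order for a general rate $r(A)$ of conversion of $B$ into $A$. The main result is an explicit function $\xi(t)$ to which the front position is asymptotically equal. It gives a necessary and sufficient condition for propagation failure. Where failure occurs, it gives the exact law of deceleration. The condition is not met by $A+B\to2A$ itself, so the conclusion of Refs.~\cite{IS,F08} has to be corrected for the continuum equation.

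Earlier estimates of the deceleration concern quadratic kinetics. They rest on particle simulations \cite{SM}, a crossover argument and a leading-edge ansatz \cite{F11}, and give $v\sim t^{(\alpha-1)/2}$ without a definite prefactor. Rigorous work includes the Hamilton-Jacobi limit of subdiffusion without reaction \cite{CGM} and fronts of the time-fractional Fisher equation \cite{Ishii}, which is a different model. We use the Feynman-Kac approach to fronts \cite{Fr}, in the form appropriate to subdiffusion \cite{TCB}, and standard facts on L\'evy processes \cite{Bertoin}.

\medskip
\textit{Reaction-transport equation}.- Let $A(x,t)$ and $B=1-A$ be the concentrations, with $x\in\mathbb R^d$ and $0<\alpha<1$. The equation reads \cite{VR,YH,F08}
\begin{equation}\label{rte}
\partial_tB=D\Delta j-r(A)B,\qquad j=e^{-R}\,{}_0D_t^{1-\alpha}\big(e^{R}B\big),\qquad R(x,t)=\int_0^t r(A(x,u))\,du ,
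\end{equation}
where ${}_0D_t^{1-\alpha}$ is the Riemann-Liouville derivative. For $r=kA$ this is the equation of Ref.~\cite{IS} with the subdiffusive kernel $\tilde M(u)\propto u^{1-\alpha}$ used there. We always assume:

(R1) $r$ is nondecreasing and Lipschitz on $[0,1]$, with constant $\Lambda$; $r(0)=0$, and $r>0$ on $(0,1]$.

Put $U(t)=t^{\alpha-1}/\Gamma(\alpha)$ and $\Psi(t)=t^{-\alpha}/\Gamma(1-\alpha)$, both zero for $t\le0$. The relation for $j$ is understood in the integrated form
\begin{equation}\label{flux}
B(x,t)=\int_0^t\Psi(t-s)\,e^{R(x,s)-R(x,t)}j(x,s)\,ds .
\end{equation}
We consider distributional solutions with $A(x,0)=A_0(x)$, $0\le A\le1$, and $|j|\le CU(t)$ on bounded time intervals.

Let $S_\ell$ be the stable subordinator, $\E e^{-uS_\ell}=e^{-\ell u^\alpha}$, and let $L(t)$ be its inverse. Its renewal density is $U$ and its jump tail is $\Psi$. Let $W$ be an independent Brownian motion with generator $D\Delta$, and put $X_t=W_{L(t)}$. For an observation time $t$, the backward displacement is $Z_\theta=X_{t-\theta}-X_t$. Equation (\ref{rte}) is equivalent to $A=\Phi[A]$, where
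\begin{equation}\label{FK}
\Phi[A](x,t)=1-\E\Big[\big(1-A_0(x+Z_t)\big)\exp\Big(-\int_0^t r\big(A(x+Z_\theta,t-\theta)\big)d\theta\Big)\Big].
\end{equation}

To see this, freeze $V=r(A)$. Start walkers with density $1-A_0$ and weight each path by $e^{-\int V}$. Their weighted density is $B=1-\Phi[A]$. Let $j\le U$ be the density of their weighted occupation measure with respect to $dL(t)$. It\^o's formula gives $\partial_tB=D\Delta j-VB$, and decomposition at the last renewal before $t$ gives Eq.~(\ref{flux}).

This linear problem has no other solution. Indeed, the difference of two solutions obeys
\[
\partial_t(\Psi*j)-D\Delta j=-\int_0^t\Psi'(t-s)\big(e^{-\int_s^tV}-1\big)j(x,s)\,ds ,
\]
and the right side is bounded in modulus by $\alpha\Lambda\,\Psi*|j|$. The fundamental solution of the left side is the potential density of $(W,S)$, which is nonnegative with spatial mass $U(t)$. Since $U*\Psi=1$, we get $\|j(t)\|_\infty\le\alpha\Lambda\int_0^t\|j(s)\|_\infty ds$, so $j=0$.

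The map $\Phi$ is monotone in $A$, $A_0$ and $r$, and
\[
\Phi[A]-\Phi[A']\le\Lambda\int_0^t\sup_x(A-A')_+\,ds .
\]
Iteration therefore gives a unique fixed point, and Gronwall's inequality gives a comparison principle: if $\bar A\ge A$ up to time $t_0$ and $\bar A\ge\Phi[\bar A]$ afterwards, then $\bar A\ge A$ at all times.

\medskip
\textit{Leading-edge scaling}.- The mechanism is as follows. A front of velocity $v=H/p$, with $Dp^2=H^\alpha$, sends converted particles ahead of itself. Their concentration at distance $z$ is $U(Ht)e^{-pz}$. Trapped particles amplify this seed locally, and the amplification must be complete when the front arrives. This condition fixes $H$.

To make it precise, we add a second assumption:

(R2) $r(A)/A$ is nondecreasing on some interval $(0,A_*]$, with $A_*\le1$.

Write $\kappa=r'(0)$. For $H>\kappa$ let $y_H$ be the minimal nonnegative solution of
\begin{equation}\label{ode}
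y(\zeta)=e^{\zeta}+\frac1H\int_{-\infty}^{\zeta}r(y(\zeta'))\,d\zeta' .
\end{equation}
In this equation only, $r(y)$ is replaced by $r(A_*)y/A_*$ for $y>A_*$. The solution is finite, because a multiple of $e^\zeta$ is a supersolution near $-\infty$. It increases with $\zeta$ and does not increase with $H$. By (R2), $e^{-u}y_H(\zeta+u)$ is a supersolution for $u\ge0$. Hence
\begin{equation}\label{shift}
y_H(\zeta-u)\le e^{-u}y_H(\zeta),\qquad r(y_H(\zeta-u))\le e^{-u}r(y_H(\zeta)).
\end{equation}

Define the ignition threshold $\eta(H)$ by $y_H(\ln\eta(H))=A_*$, and put $\eta(H)=0$ for $H\le\kappa$. It is nondecreasing and at most $A_*$. Now set
\begin{equation}\label{xi}
H(t)=\inf\{H>0:\ U(Ht)\le\eta(H)\},\qquad \xi(t)=\sqrt D\int_0^tH(s)^{1-\alpha/2}\,ds .
\end{equation}
The monotonicity of $U$ and $\eta$ shows that $H(t)$ is nonincreasing and tends to $\kappa$, and that $N(t)=tH(t)$ is nondecreasing.

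Moreover $N(t)\to\infty$. This is clear for $\kappa>0$. For $\kappa=0$, the bound $y_H(\zeta+1)\ge r(e^\zeta)/H$ gives $\eta(H)\to0$ as $H\to0$, so $U(2N(t))\le\eta(2H(t))\to0$. It follows that $\xi$ is finite and concave, and that $\xi'(t)/t^{\alpha/2-1}=\sqrt D\,N^{1-\alpha/2}\to\infty$.

\medskip
\textbf{Theorem.} \textit{Assume (R1) and (R2). Let $A_0$ have bounded support, and let one of the following hold:}

\textit{(i) $A_0\ge\lambda>0$ on a ball whose radius exceeds a constant depending on $\lambda,r,\alpha,D,d$;}

\textit{(ii) $\int A_0\,dx>0$, and $r(A)\ge k_0A^m$ for some $k_0>0$ and $m<1+2/(\alpha d)$.}

\textit{Then, for every $\vep\in(0,1)$,}
\begin{equation}\label{main}
\lim_{t\to\infty}\ \inf_{|x|\le(1-\vep)\xi(t)}A(x,t)=1,\qquad
\lim_{t\to\infty}\ \sup_{|x|\ge(1+\vep)\xi(t)}A(x,t)=0 .
\end{equation}
\textit{The same holds for the step $A_0=\mathbf 1_{x_1<0}$, with $x_1$ in place of $|x|$.}
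\medskip

The next three sections prove the theorem. For a small fixed $\delta>0$ we write $H=H(t)$, $N=N(t)$ and $H_n=(1+n\delta)H$.

\medskip
\textit{Backward trajectories}.- Let $a=t-S_{L(t)-}$ be the time since the last renewal. For $0\le\ell<L(t)$ define the reversed processes
\[
\hat S_\ell=S_{L(t)-}-S_{(L(t)-\ell)-},\qquad \hat W_\ell=W_{L(t)-\ell}-W_{L(t)} .
\]
Then $Z_\theta=0$ for $\theta\le a$, and $Z_\theta=\hat W_\ell$ for $a+\hat S_{\ell-}\le\theta\le a+\hat S_\ell$.

Let $F\ge0$ depend on $a$ and on the path up to operational time $T$. For deterministic $T$, the compensation formula and the duality lemma \cite{Bertoin} give
\[
\E[F(a,\hat S,\hat W);T<L(t)]=\int_T^\infty\E[F(t-S_\ell,S,W)\Psi(t-S_\ell)]\,d\ell .
\]
The Markov property at $T$ turns this into
\begin{equation}\label{rev}
\E[F(a,\hat S,\hat W);T<L(t)]=\int_0^t\Psi(a)\,\E\big[F(a,S,W)\,U(t-a-S_T)\big]\,da .
\end{equation}
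By summation, Eq.~(\ref{rev}) holds for stopping times with countably many values, which may depend on $a$. Approximation from above and Fatou's lemma give it with ``$\ge$'' for any stopping time. The case $T=0$ shows that $a$ has density $\Psi(a)U(t-a)$. Thus
\begin{equation}\label{age}
\Pb(a<\theta)\le C(\theta/t)^{1-\alpha}.
\end{equation}

Whenever $Dp^2=h^\alpha$, the process $M_\ell=\exp(-pW^1_\ell-hS_\ell)$ is a martingale of mean one. Here the superscript denotes the first coordinate.

\medskip
\textbf{Lemma 1.} \textit{Let $Dp^2=h^\alpha$ with $p,h>0$. For $\theta\le t$ and a constant $C=C(\alpha)$,}
\begin{equation}\label{mom}
\E e^{-pZ^1_\theta}\le Ce^{h\theta},\qquad \E\big[e^{-pZ^1_\theta};a<\theta\big]\le C(\theta/t)^{1-\alpha}e^{h\theta}.
\end{equation}
\textit{If $cp=(1+\nu)h$ with $\nu\in(0,1]$ fixed, then as $ht\to\infty$, uniformly in $z\ge0$,}
\begin{equation}\label{hit}
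\Pb\Big(\min_{\theta\le t}\,(z+Z^1_\theta+c\theta)<0\Big)\le(1+o(1))\,U(ht)\,e^{-pz}.
\end{equation}

\textit{Proof.} Given $S$, the mean of $e^{-pZ^1_\theta}$ is $\exp\{h^\alpha[L(t)-L(t-\theta)]\}$. Restart $S$ at its first renewal after $t-\theta$, which precedes $t$ exactly when $a<\theta$. Conditionally on the past, the increment of $L$ is then stochastically smaller than $L(\theta)$. The exponential moment of $L(\theta)$ is a Mittag-Leffler function \cite{Bingham},
\[
\E e^{h^\alpha L(\theta)}=E_\alpha((h\theta)^\alpha)\le Ce^{h\theta}.
\]
Together with Eq.~(\ref{age}), this gives Eq.~(\ref{mom}).

Put $\theta_1=(1-\nu/4)t$. A crossing at some $\theta\ge\theta_1$ requires $\min Z^1\le-z-c\theta_1$. By Doob's inequality, applied given $S$, this has probability at most
\[
Ce^{-pz-pc\theta_1+ht}\le Ce^{-pz-\nu ht/2}=o(U(ht))\,e^{-pz}.
\]

For earlier crossings, let $T$ be the first $\ell\in2^{-n}\mathbb N$ at which $\theta=a+S_\ell$ satisfies $\theta\le\theta_1$ and $z+W^1_\ell+c\theta<0$. The corresponding events for the reversed path increase with $n$ and cover all earlier crossings. For large $ht$ and $\theta\le\theta_1$,
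\[
U(t-\theta)/U(t)\le(1-\theta/t)^{-1}\le e^{4\theta/(\nu t)}\le e^{\nu h\theta}.
\]
Multiplying by $e^{-p(z+W^1_T+c\theta)}\ge1$ gives $U(t-a-S_T)\le U(t)e^{-pz-ha}M_T$. By Eq.~(\ref{rev}), the probability is at most
\[
U(t)e^{-pz}\int_0^\infty\Psi(a)e^{-ha}da=U(t)h^{\alpha-1}e^{-pz}=U(ht)e^{-pz}.\qquad\Box
\]

The next lemma describes ignition at a fixed point $x$. Suppose $A\ge\Phi[A]$. Keeping only the paths that stay at rest, we get, at observation time $s$,
\begin{equation}\label{rest}
A(x,s)\ge\Pb(a\ge\theta)\Big[1-\exp\Big(-\int_{s-\theta}^sr(A(x,u))\,du\Big)\Big].
\end{equation}
By Eq.~(\ref{age}) we can fix $\vep_0\in(0,1/4)$ such that $\Pb(a\ge2\vep_0s)\ge0.8$.

\medskip
\textbf{Lemma 2.} \textit{Let $A\ge\Phi[A]$, $0<\delta\le1$ and $\tau=1/r(\delta/2)$. Suppose that $2\tau/\vep_0\le t_1\le t_2\le(1+\vep_0)t_1$ and $\int_{t_1}^{t_2}r(A(x,u))du\ge\delta$. Then $A(x,s)\ge1/2$ for all $s\ge t_2+\tau$.}

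\textit{Proof.} On $[t_2,t_2+\tau]$, Eq.~(\ref{rest}) gives $A\ge0.8(1-e^{-\delta})\ge\delta/2$. If $A\ge\delta/2$ on $[u-\tau,u]$, it gives $A\ge0.8(1-e^{-1})>1/2$ on $[u,u+\tau]$. Iterate this step. $\Box$

\medskip
\textit{Upper bound}.- Here we need only that $A_0$ vanishes for large $x_1$. Put
\[
p=\sqrt{H_2^\alpha/D},\qquad \sigma=\sqrt{U(H_1t)\,U(H_2t)}\propto N^{\alpha-1},\qquad y=y_{H_1}.
\]
Since $H_1>H(t)$, we have $U(H_1t)\le\eta(H_1)$. So there is a constant $\beta=\beta(\delta)>0$ with
\begin{equation}\label{slack}
U(H_2t)=e^{-\beta}\sigma,\qquad e^{\beta}\sigma\le\eta(H_1).
\end{equation}

The edge value $y_0=y(\ln\sigma)$ satisfies
\begin{equation}\label{edge}
y_0\to0,\qquad r(y_0)/H\to0\qquad(t\to\infty).
\end{equation}
For $\kappa>0$ this follows from $y\le y_{(1+\delta)\kappa}$ and $\sigma\to0$. For $\kappa=0$, consider the interval $[\ln\sigma,\ln\sigma+\beta]$. On it $y\le A_*$ by Eq.~(\ref{slack}), and $y'/y\ge r(y_0)/(y_0H_1)$ by (R2). Integration gives
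\[
\beta\,r(y_0)/H_1\le y_0\ln(1/y_0)\le1 .
\]
As $H\to0$, this forces $y_0\to0$, and the same inequality then gives $r(y_0)/H\to0$.

Fix a large $t_0$, and for $t\le t_0$ freeze $H$, $p$ and $\sigma$ at their values at $t_0$. Let $\bar\xi$ be the concave function with $\bar\xi'=H_4/p$ and a large initial value $\bar\xi(0)$. With $z=x_1-\bar\xi(t)$, define
\[
\bar A(x,t)=y(\ln\sigma-pz)\quad(z\ge0),\qquad \bar A(x,t)=1\quad(z<0).
\]

On $[0,t_0]$, Eq.~(\ref{mom}) shows that $\min\{1,C'e^{C't-px_1}\}$ is a supersolution for large $C'$. Also $\bar A\ge\sigma e^{-pz}$ for $z\ge0$. Hence $\bar A\ge A$ on $[0,t_0]$ if $\bar\xi(0)$ is large enough. It remains to check that $\Phi[\bar A]\le\bar A$ for $t>t_0$ and $z\ge0$.

We first compare the past of $\bar A$ with a travelling wave. For $t_0\le s\le t$ and large $t_0$,
\[
\ln\frac{\sigma(s)}{\sigma(t)}\le\ln\frac{N(t)}{N(s)}\le\delta H(t-s).
\]
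For $s\ge t/2$ this uses $N(t)/N(s)\le t/s$, and for $s\le t/2$ it uses $\ln N\le\delta N/2$. The resulting bound on $\sigma(s)$ extends to $s<t_0$ by the freezing. In addition, $p(s)\ge p$, $H_1(s)\ge H_1$ and $\bar\xi(s)\le\bar\xi(t)-H_4(t-s)/p$. With $c=H_3/p$, these facts give
\begin{equation}\label{past}
\bar A(x',t-\theta)\le y(\ln\sigma-pw)\qquad\text{whenever}\quad w=x'_1-\bar\xi(t)+c\theta\ge0 .
\end{equation}

Along a backward path, $w$ equals $w_\theta=z+Z^1_\theta+c\theta$. If $w_t\ge0$, the path starts in $x_1\ge\bar\xi(0)$, where $A_0=0$. Therefore
\[
\Phi[\bar A]\le\Pb\big(\min_\theta w_\theta<0\big)+\E\int_0^tr\big(y(\ln\sigma-pw_\theta)\big)\mathbf 1_{w_\theta\ge0}\,d\theta .
\]
We bound three contributions.

By Eq.~(\ref{hit}) with $h=H_2$, and Eq.~(\ref{slack}), the probability is at most $(1+o(1))e^{-\beta}\sigma e^{-pz}$.

For $\theta\le a$ we have $pw_\theta=pz+H_3\theta$. By Eq.~(\ref{ode}), this part of the integral is at most
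\[
\frac1{H_3}\int_{-\infty}^{\ln\sigma-pz}r(y)\,d\zeta\le\bar A(x,t)-\sigma e^{-pz}.
\]

For $\theta>a$, Eqs.~(\ref{shift}), (\ref{mom}) and (\ref{edge}) bound the contribution by
\[
Cr(y_0)e^{-pz}\int_0^\infty(\theta/t)^{1-\alpha}e^{-\delta H\theta}d\theta
=C_\delta\frac{r(y_0)}{H}N^{\alpha-1}e^{-pz}=o(1)\,\sigma e^{-pz}.
\]

Since $e^{-\beta}<1$, the sum is at most $\bar A(x,t)$ when $t_0$ is large. By comparison, $A\le y_0\to0$ for $x_1\ge\bar\xi(t)$, and $\bar\xi\le(1+4\delta)\xi+\text{const}$. For bounded support the constants are the same in every direction. As $\delta$ is arbitrary, the second limit in Eq.~(\ref{main}) follows.

\medskip
\textit{Lower bound}.- This part uses only the inequality $A\ge\Phi[A]$. Call $A$ \emph{ignited at} $t_0$ if $A(x,s)\ge1/2$ for all $|x|\le t_0^{\alpha/2}$ and $s\ge t_0/2$.

\medskip
\textbf{Lemma 3.} \textit{Fix $0<\delta<A_*/8$. There is $t_*$, independent of $A$ and $A_0$, with the following property. If $A$ is ignited at some $t_0\ge t_*$, then $A(x,t)\ge1/2$ for $t\ge t_0$ and $|x|\le\rho(t)$, where}
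\[
\rho(t)=t_0^{\alpha/2}+(1-4\delta)^{1-\alpha/2}\,[\xi(t)-\xi(t_0)] .
\]

\textit{Proof.} Put $\rho=t_0^{\alpha/2}$ on $[t_0/2,t_0]$, and $\tau=1/r(\delta/2)$. Take $x$ on the positive first axis with $|x|=\rho(t)$, $t>t_0$. Assume that $A(x',u)\ge1/2$ whenever $|x'|\le\rho(u)$ and $t_0/2\le u\le t-\tau$. We show that $A(x,s)\ge1/2$ for all $s\ge t$. The argument is the same in every direction, so induction in time steps of length $\tau$ proves the lemma. Below, $o(1)$ refers to $t_0\to\infty$ and is uniform in $t\ge t_0$.

Set
\[
h=H_{-3},\qquad p=\sqrt{h^\alpha/D},\qquad c=h/p,\qquad t_2=t-\tau,\qquad t_1=t_2-\frac{\ln N}{\delta H},
\]
and $g(s)=\int_{t_1}^sr(A(x,u))du$. By Lemma 2, it is enough to prove $g(t_2)\ge\delta$.

All times $u$ used below satisfy $t-u=O(\ln N/H)=o(t)$. For them $H(u)\le Ht/u$, so $\rho'\le c$. Hence, for $u\le t_2$,
\begin{equation}\label{ball}
A(x',u)\ge1/2\qquad\text{if}\quad|x'|\le|x|-c(t-u).
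\end{equation}
Also $|x|\ge t^{\alpha/2}$, so $p|x|\ge\text{const}\cdot N^{\alpha/2}$.

\textit{Step 1: the seed.} Fix $\epsilon\in(0,1)$ with $(1-\epsilon)^4>(H_{-3}/H_{-1})^{1-\alpha}$, and a large constant $K$. Take an observation time $s\in[t_1,t_2]$ and an age $a\le K/h$. Put
\[
w=c(t-s+a)+\epsilon/p,
\]
so that $pw=O(\ln N)$. The L\'evy process $W^1+cS$ has no negative jumps. Let $T$ be its hitting time of $-w$; then $M_T=e^{pw}$.

Tilt the measure by $M$. Under the tilted measure $\Pb^*$, the mean of $S_1$ is $\alpha h^{\alpha-1}$ and the drift of $W^1$ is $-2Dp$. The transverse part $W^\perp$ is unchanged. So $W^1+cS$ has drift $-(2-\alpha)Dp$, and Wald's identities give
\[
\E^*T=\frac{w}{(2-\alpha)Dp},\qquad \E^*S_T\le\frac wc,\qquad \E^*|W_T^\perp|^2\le\frac{2dw}{p}.
\]
By Markov's inequality, for large $K$,
\begin{equation}\label{tilt}
\Pb\big(T<\infty,\ S_T\le Kw/c,\ |W_T^\perp|^2\le Kw/p\big)\ge(1-\epsilon)e^{-pw}.
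\end{equation}

On this event, at the real time $u=s-a-S_T$, the path has first coordinate $|x|-c(t-u)-\epsilon/p\ge|x|/2$. The transverse displacement adds at most $Kw/(p|x|)=o(1/p)$ to its distance from the origin. The path therefore lies at depth at least $3\epsilon/(4p)$ inside the ball (\ref{ball}).

Let $T'$ be the first time at which $S-S_T$ exceeds $\epsilon'/h$. By scaling, we can fix $\epsilon'\le\epsilon/4$, independent of $h$, such that
\[
S_{T'}-S_T\le1/h,\qquad \sup_{T\le\ell\le T'}|W_\ell-W_T|\le\epsilon/(4p)
\]
hold with conditional probability at least $1-\epsilon$. In a real time $\epsilon'/h$ the radius in Eq.~(\ref{ball}) shrinks by only $\epsilon'/p$. So the path spends at least this time in the region $A\ge1/2$.

Apply Eq.~(\ref{rev}) at $T'$, using $U(s-a-S_{T'})\ge U(t)$. For large $K$ we have $\int_0^{K/h}\Psi(a)e^{-ha}da\ge(1-\epsilon)h^{\alpha-1}$. The paths just described therefore contribute at least $\chi U(ht)e^{-h(t-s)}$ to $\Phi[A](x,s)$, where
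\[
\chi=(1-\epsilon)^4\big(1-e^{-r(1/2)\epsilon'/h}\big).
\]

The paths with $a\ge t-t_1$ form a disjoint set of probability $1-o(1)$. They contribute at least $(1-o(1))(1-e^{-g(s)})$. Suppose, for a contradiction, that $g(t_2)<\delta$. Then on $[t_1,t_2]$,
\begin{equation}\label{super}
A(x,s)\ge\chi U(ht)e^{-h(t-s)}+(1-\delta)\int_{t_1}^sr(A(x,u))\,du .
\end{equation}

\textit{Step 2: amplification.} Write $\eta_-=\eta(H_{-1})$. Since $H_{-1}<H(t)$, we have $\eta_-<U(H_{-1}t)=o(1)$. For $s\le t_2$ define
\[
b(s)=y_{H_{-1}}\big(\ln\eta_-+H_{-2}(s-t_2)\big)\quad(\kappa=0),\qquad b(s)=A_*e^{H_{-2}(s-t_2)}\quad(\kappa>0).
\]
In the second case, for large $t_0$, we have $\eta_-=0$ and $H_{-2}\le(1-\delta)\kappa$, while $r(b)\ge\kappa b$. In both cases, therefore,
\[
b(t_2)=A_*,\qquad b'\le(1-\delta)r(b)+\eta_-H_{-2}e^{H_{-2}(s-t_2)}.
\]
By Eq.~(\ref{shift}) and the choice of $t_1$, we also have $b(t_1)\le e^{H_{-2}(t_1-t_2)}=N^{-1}e^{h(t_1-t_2)}$. Integration gives, on $[t_1,t_2]$,
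\begin{equation}\label{sub}
b(s)\le(N^{-1}+\eta_-)\,e^{h(s-t_2)}+(1-\delta)\int_{t_1}^sr(b(u))\,du .
\end{equation}

The source term in Eq.~(\ref{sub}) is below that in Eq.~(\ref{super}), because
\[
e^{h\tau}(N^{-1}+\eta_-)\le\chi U(ht)
\]
for large $t_0$. To check this, note first that $N^{-1}=o(U(ht))$. If $\kappa>0$, then $\eta_-=0$, $e^{h\tau}$ is bounded, and $\chi$ is bounded below. If $\kappa=0$, then $e^{h\tau}\to1$, $\chi\to(1-\epsilon)^4$, and $\eta_-<(H_{-3}/H_{-1})^{1-\alpha}U(ht)$.

Gronwall's inequality now gives $A(x,s)\ge b(s)$ on $[t_1,t_2]$. Equation (\ref{sub}) at $s=t_2$ then yields $g(t_2)\ge A_*-o(1)>\delta$, a contradiction. $\Box$

\medskip
Next we check that ignition occurs at some $t_0\ge t_*$, for one fixed $\delta$. In case (i), centre the ball at the origin and fix a large $t_0$. If the ball is large enough, then $A(x,s)\ge\E A_0(x+Z_s)\ge\lambda/2$ for $|x|\le t_0^{\alpha/2}$ and $s\le t_0$. Lemma 2 with $t_1=t_0/4$ gives ignition.

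In case (ii) we may assume $m>1$. The probability that $s^\alpha\le L(s)\le2s^\alpha$ is a positive constant. The Gaussian density of $W$ therefore gives
\[
A(x,s)\ge\E A_0(x+Z_s)\ge q:=\text{const}\cdot t_0^{-\alpha d/2}
\]
for $|x|\le t_0^{\alpha/2}$ and $t_0/4\le s\le t_0$. Take $t_1=t_0/4$ and define $g$ as above. While $g\le1$ and $s\le(1+\vep_0)t_1$, Eq.~(\ref{rest}) gives $g'\ge k_0\max\{q,g/2\}^m$. So $g$ reaches $1$ within a time $Cq^{1-m}=o(t_0)$, and Lemma 2 again gives ignition.

Lemma 3 now applies with this $\delta$. Since $\xi(t)/t^{\alpha/2}\to\infty$, it shows that $A$ is ignited at \emph{every} sufficiently large time. We may therefore apply Lemma 3 again with arbitrarily small $\delta$. Finally, Eq.~(\ref{rest}) with $\theta=\sqrt t$ improves the level $1/2$ to $1-o(1)$, and $\xi(t-\sqrt t)\sim\xi(t)$ by concavity. This proves the first limit in Eq.~(\ref{main}). For the step, compare with translates of a large ball. The theorem is proved.

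\medskip
Assumption (R2) can be dropped when $r$ can be enclosed between rates $r_-\le r\le r_+$ that satisfy (R1) and (R2). The upper bound holds with the function $\xi$ of $r_+$, by comparison. The lower bound holds with the function $\xi$ of $r_-$, because $A\ge\Phi_{r_-}[A]$. One application of Lemma 3 makes $A$ ignited at all large times, so the same initial data serve for every further choice of $r_-$.

If $r(A)\sim kA^m$ as $A\to0$, suitable rates are
\[
r_-=(k-\vep)\min\{A,A_*\}^m,\qquad r_+=(k+\vep)A^m+C(A-A_*)_+ ,
\]
with $A_*$ small and $C$ large. The corollaries below assume only (R1) and the initial conditions of the theorem.

\medskip
\textit{Quadratic autocatalysis}.- Since $H(t)\to\kappa$, we have $\xi(t)/t\to\sqrt D\,\kappa^{1-\alpha/2}$. Use the rates $r_\pm$ with $m=1$ and $k=r'(0)$, keeping only $r_+$ if $k=0$. This gives the following criterion.

\medskip
\textbf{Corollary 1.} \textit{If $r'(0)$ exists, the asymptotic front velocity is}
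\begin{equation}\label{speed}
v=\sqrt D\;r'(0)^{1-\alpha/2}.
\end{equation}
\textit{In particular, propagation fails if and only if $r'(0)=0$.}
\medskip

No bound of the form $r(A)\le r'(0)A$ is required. In contrast with normal diffusion, the nonlinear part of the kinetics never raises the asymptotic velocity.

For $r=kA$, the dispersion relation of Refs.~\cite{F08,IS} is $(H-k)(1-Dp^2H^{-\alpha})=0$. Zero velocity is obtained in Ref.~\cite{IS} after cancelling the first factor, which describes the growth of $A$ among trapped particles. Equation (\ref{speed}) is the value of $H/p$ where the two branches cross. Velocity selection at such a crossing is known in coupled reaction-diffusion systems as anomalous spreading \cite{WLL}.

\medskip
\textit{Higher-order autocatalysis}.- Let $r=kA^m$ with $m>1$. Let $Y$ be the minimal solution of
\[
Y(\zeta)=e^\zeta+\int_{-\infty}^\zeta Y^m\,d\zeta' .
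\]
Since $Y'\ge Y^m$, it blows up at a finite point, which we denote by $\ln b_m$.

With $q=(H/k)^{1/(m-1)}$, we have $y_H(\zeta)=qY(\zeta-\ln q)$ up to the level $A_*$. Hence $\eta(H)\sim b_m(H/k)^{1/(m-1)}$ as $H\to0$, whatever the value of $A_*$. Equation (\ref{xi}) then gives
\[
H(t)^{1+\mu}\sim k\,[\Gamma(\alpha)b_m]^{1-m}\,t^{-\mu},\qquad \mu=(m-1)(1-\alpha).
\]
Integrating and using $r_\pm$, we obtain the law of deceleration.

\medskip
\textbf{Corollary 2.} \textit{If $r(A)\sim kA^m$ as $A\to0$, with $m>1$, then Eq.~(\ref{main}) holds with}
\begin{equation}\label{power}
\xi(t)=\frac{\sqrt D}{\gamma}\left[\frac{k}{(\Gamma(\alpha)b_m)^{m-1}}\right]^{\frac{2-\alpha}{2+2\mu}}t^{\gamma},\qquad \gamma=\frac{2+\alpha\mu}{2+2\mu}.
\end{equation}

The exponent decreases strictly from $1$ to $\alpha/2$ as $m$ increases from $1$ to $\infty$.

For cubic autocatalysis, $2A+B\to3A$, the equation $Y'=Y^2+e^\zeta$ is of Riccati type. Its solution of order $e^\zeta$ at $-\infty$ is unique and equals $Y=-\partial_\zeta\ln J_0(2e^{\zeta/2})$. Thus $b_2=j_{0,1}^2/4$, where $j_{0,1}\approx2.405$ is the first zero of the Bessel function $J_0$. Equation (\ref{power}) becomes
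\begin{equation}\label{cubic}
\xi(t)=\frac{4}{(1+\alpha)\,j_{0,1}}\sqrt{\frac{kD}{\Gamma(\alpha)}}\;t^{\frac{1+\alpha}{2}} .
\end{equation}
For $d\le2$, condition (ii) is satisfied, so Eq.~(\ref{cubic}) holds for every nonzero initial condition with bounded support.

The crossover argument of Refs.~\cite{F11,IS} inserts an effective diffusivity $\propto t^{\alpha-1}$ into the classical velocity. It would predict $\gamma=(1+\alpha)/2$ for every reaction order. By Corollaries 1 and 2, this exponent is correct for $m=2$ and for no other $m\ge1$.

\medskip
\textit{Arrhenius kinetics}.- The theorem also covers $r=ke^{-Q/A}$, with $A_*=\min\{Q,1\}$. Put $q=Q/\ln(1/H)$ and let $H\to0$.

For $A\le(1-\vep)q$ we have $r(A)/A=o(H)$. So $(1+\vep)e^\zeta$ is a supersolution of Eq.~(\ref{ode}) up to that level. On the other hand, $r((1+\vep)q)/H\to\infty$, so $y_H$ exceeds $A_*$ at $\zeta=\ln[(1+\vep)q]+\vep$. Hence $\eta(H)\sim q$. Equation (\ref{xi}) gives $N^{1-\alpha}\sim\ln t/(Q\,\Gamma(\alpha))$, and
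\begin{equation}\label{arr}
\xi(t)\sim\frac{2\sqrt D}{\alpha}\;t^{\alpha/2}\left[\frac{\ln t}{Q\,\Gamma(\alpha)}\right]^{\frac{2-\alpha}{2-2\alpha}} .
\end{equation}
The front outruns passive subdiffusion only by a power of a logarithm, and $k$ drops out at leading order.

\medskip
\textit{Conclusion}.- Equations (\ref{ode}) and (\ref{xi}) determine the position of an autocatalytic subdiffusive front with relative error $o(1)$. The relation $v=H/p$ of the Hamilton-Jacobi approach remains valid, but $H$ is not selected by the condition $\partial H/\partial p=H/p$ on the transport branch. It is selected by the balance between the aging seed $U(Ht)$ and the ignition threshold $\eta(H)$. Propagation failure occurs exactly for degenerate kinetics, and Eqs.~(\ref{power})--(\ref{arr}) give its rate and prefactor.

These statements concern the continuum equation (\ref{rte}). They do not describe systems with finitely many particles per site, where arbitrarily small seeds are absent and the simulations of Refs.~\cite{SM,F11} find deceleration for quadratic kinetics as well. Rates that vanish on an interval, and corrections to the leading order, are not treated here.

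\end{document}
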